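\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\1}{\mathbf{1}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Mod}{\mathcal{M}\mathrm{od}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\NAlg}{\mathrm{NAlg}}
\newcommand{\NSym}{\mathrm{NSym}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Map}{\mathrm{Map}}
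\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\DeclareMathOperator*{\colim}{colim}

\title{Splitting normed motivic spectra by means of orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bachmann, Elmanto and Heller that, when $2$ is invertible on the base, the universal normed motivic spectrum of characteristic $2$ is a generalized Eilenberg--MacLane spectrum. The proof needs neither Dyer--Lashof operations nor the Milnor--Moore theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In topology, an $\mathcal E_\infty$-ring in which $2=0$ is a generalized Eilenberg--MacLane spectrum, as shown by Steinberger \cite[III.4.1]{BMMS}. Bachmann, Elmanto and Heller \cite{splitting} found a motivic counterpart. It concerns the normed spectrum $\1\sslash 2$ obtained from the sphere by freely adjoining a nullhomotopy of $2$ (Definition~\ref{def:universal}). We give a simpler proof of their result.

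\begin{theorem}[see Theorem~\ref{thm:main}]
Over any scheme on which $2$ is invertible, the motivic spectrum $\1\sslash2$ is equivalent to a wedge of spectra of the form $\Sigma^{p,q}\HH\Z/2$.
\end{theorem}

The proof in \cite{splitting} starts from the main theorem of \cite{operations}, that $\tau_0$ generates the dual motivic Steenrod algebra under products and power operations. It passes from there to a splitting by way of a quadratic Lefschetz trace formula, a Milnor--Moore theorem for Hopf algebroids, and a conservativity theorem for motivic homology.

We argue instead as follows. If $2=0$ in a normed spectrum $E$, then the transfer of $1$ along every double cover vanishes. Applied to the squaring map of a line bundle, this shows that $E$ is orientable and that its formal group law has $[2](x)=0$. The Hopkins--Morel presentation of $\HH\Z/2$ as a quotient of $\MGL$ then exhibits $E$ as a retract of $E\wedge\HH\Z/2$. That presentation, established by Hoyois and Spitzweck \cite{hoyois,spitzweck}, is the one deep theorem we use beyond the foundations of the subject; it does not involve norms.

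As in \cite{splitting}, one must also control the motives of the extended powers $D_n(S^1)$. We do so with the odd index subgroup $\Sigma_2\wr\Sigma_m\subset\Sigma_{2m}$ in place of $\Sigma_m\wr\Sigma_2$. This makes the induction immediate and removes the need for a Cartan formula.

Several ingredients come from \cite{splitting} and are reproved here: the statements of Lemmas~\ref{lem:D2}, \ref{lem:motive} and~\ref{lem:basechange}, the cofiber sequence~\eqref{eq:D2-cofiber}, and the reduction to $D_2$ by transfers. The identity in the proof of Lemma~\ref{lem:transfer} is used there for the cover obtained by adjoining $\sqrt{-1}$. The relation between the transfer and the $2$-series, and the use of a vanishing $2$-series to obtain splittings, go back to Quillen's work on cobordism \cite{quillen}; compare also W\"urgler \cite{wurgler}. Proposition~\ref{prop:thom} is modeled on the classical fact that the circle transfer factors through the $\Z/2$-transfer.

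\subsection*{Outline of the paper}
In \S\ref{sec:retracts} we show that suitable wedges of Eilenberg--MacLane spectra are closed under retracts. In \S\ref{sec:powers} we show that the motive of the free normed spectrum on $S^1$ is a retract of such a wedge. In \S\ref{sec:orientations} we construct the orientation and deduce the theorem. Appendix~\ref{app:basechange} contains the reduction to the base $\Z[1/2]$.

\subsection*{Notation and conventions}
Except in Definition~\ref{def:universal}, Theorem~\ref{thm:main} and the appendix, the base is $S=\Spec(\Z[1/2])$. Normed spectra are normed over $\Sm_S$ in the sense of \cite[\S7]{norms}, and $\NSym$ is the free normed object functor. We put $T=S^{2,1}$ and write $\Th(V)$ for the Thom spectrum of a virtual vector bundle. An $E$-module is \emph{free} if it is a wedge of modules $\Sigma^{p,q}E$. For $r$ finite \'etale, the \emph{transfer} is the unit map $\1\to r_*\1\simeq r_\sharp\1$, and $\tr_r(1)$ is its composite with the counit $r_\sharp\1\to\1$.

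We abbreviate Spitzweck's spectrum $\HH\Z/2$ to $\HH$. It is stable under base change, oriented with additive formal group law, and normed; see \cite{spitzweck,norms,operations}. By construction, in weight $q$ it represents the Zariski hypercohomology of $\tau_{\le q}R\epsilon_*\mu_2^{\otimes q}$, where $\epsilon$ maps the \'etale site to the Zariski site. So for $U$ smooth of finite type over $S$ we have
\begin{equation}\label{eq:vanishing}
\HH^{0,0}(U)=\F_2^{\pi_0U},\qquad \HH^{p,q}(U)=0\ \text{ unless $q\ge0$ and $0\le p\le q+\dim U$.}
\end{equation}

\section{Retracts of Eilenberg--MacLane spectra}\label{sec:retracts}
Consider the cone of bidegrees
\[ \cone=\{(p,q)\in\Z^2 \mid 0\le 3q\le 2p\}. \]
We order $\Z^2$ lexicographically; each element of $\cone$ then has finitely many predecessors in $\cone$.

We shall use that $\HH\wedge\HH$ is a free $\HH$-module on $1$ and on classes of bidegrees $(p,q)$ with $p>0$. This is well known. It is also the case $E=\HH$ of Proposition~\ref{prop:free}, whose proof is independent of this section. The next lemma is a Krull--Schmidt argument of the usual kind.

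\begin{lemma}\label{lem:retract}
The class of wedges of spectra $\Sigma^{d}\HH$ with $d\in\cone$ is closed under retracts in $\SH(S)$.
\end{lemma}
\begin{proof}
Let $W=\bigvee_{d\in\cone}W_d$, where $W_d$ is a wedge of copies of $\Sigma^d\HH$. By \eqref{eq:vanishing}, $\pi_{d'}W_d=0$ for $d'>d$. Since $[W_{d'},W_d]=[\HH\wedge W_{d'},W_d]_{\HH}$, the description of $\HH\wedge\HH$ gives
\[ [W_{d'},W_d]=0\ \text{ for } d'>d,\qquad [W_d,W_d]=\mathrm{End}_{\F_2}(\pi_dW_d). \]
Thus endomorphisms of $W$ are triangular. Writing $W=W_{<d}\vee W_d\vee W_{>d}$, we see that the map $u\mapsto u_d$ taking an endomorphism to its diagonal entry at $d$ is a ring homomorphism.

If $u_d=1$ for all $d$, then $u$ is an equivalence. Indeed, let $G=\Sigma^{a,b}\Sigma^\infty_+U$ be one of the compact generators of $\SH(S)$. Since $p-q\ge p/3$ on $\cone$, \eqref{eq:vanishing} shows that only finitely many terms of $[G,W]=\bigoplus_d[G,W_d]$ are nonzero. On this finite sum $u$ acts by a unitriangular matrix.

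Now let $e\in[W,W]$ be idempotent. Put $e'=\bigvee_de_d$, which is also idempotent, and
\[ u=ee'+(1-e)(1-e'). \]
Then $u_d=1$ for all $d$, and $eu=ue'$. Hence the image of $e$ is equivalent to the image of $e'$. The latter is a wedge with one copy of $\Sigma^d\HH$ for each element of a basis of $e_d(\pi_dW_d)$.
\end{proof}

\section{Extended powers of Tate motives}\label{sec:powers}
In this section we work in the normed category $U\mapsto\Mod_\HH(U)$ of $\HH$-modules \cite[Proposition 7.6(4)]{norms}. Thus $\1$ means $\HH$, $S^{p,q}$ means $\Sigma^{p,q}\HH$, and smash products are taken over $\HH$.

We recall the motivic extended powers of \cite{colimits}. For a finite group $G$, let $BG$ be the stack of \'etale $G$-torsors, viewed as a presheaf on $\Sm_S$, and put $\Mod_\HH(BG)=\lim_{U\to BG}\Mod_\HH(U)$. Pullback from $S$ to $BG$ has the left adjoint
\[ M\mapsto M_{hG}=\colim_{U\to BG}\,(U\to S)_\sharp M_U, \]
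which satisfies the projection formula. A map $U\to B\Sigma_n$ is a finite \'etale cover $p:V\to U$ of degree $n$. The rule $(N_nX)_U=p_\otimes X_V$ defines a symmetric monoidal functor $N_n:\Mod_\HH(S)\to\Mod_\HH(B\Sigma_n)$ which preserves sifted colimits. For $G\subset\Sigma_n$ one sets $D_GX=(N_nX)_{hG}$, and $D_n=D_{\Sigma_n}$.

We need the following formal identities, which hold equally in $\SH$:
\begin{gather}
\NSym(X)\simeq\bigvee_{n\ge0}D_nX,\label{eq:nsym}\\
D_n(X\vee Y)\simeq\bigvee_{i+j=n}D_iX\wedge D_jY,\label{eq:binomial}\\
D_{G\times G'}X\simeq D_GX\wedge D_{G'}X,\qquad D_{\Sigma_2\wr\Sigma_m}X\simeq D_mD_2X.\label{eq:wreath}
\end{gather}
Here $\Sigma_2\wr\Sigma_m=\Sigma_2^m\rtimes\Sigma_m$. For \eqref{eq:nsym} see \cite[\S16.4]{norms} and \cite[Theorem 3.10]{mackey}. The others express that smash products and norms distribute over motivic colimits \cite[\S\S3, 5]{colimits}. (Along the universal cover of degree $n$, the Weil restriction of $*\amalg*$ is $\coprod_{i+j=n}B(\Sigma_i\times\Sigma_j)$, and that of $B\Sigma_2$ is $B(\Sigma_2\wr\Sigma_n)$.)

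\begin{lemma}\label{lem:formal}
Let $G\subset\Sigma_n$, and let $r:BG\to B\Sigma_n$ be the associated finite \'etale map.
\begin{enumerate}
\item In $\Mod_\HH(B\Sigma_n)$ we have $\tr_r(1)=[\Sigma_n:G]$.
\item If $[\Sigma_n:G]$ is odd, then $D_nX$ is a retract of $D_GX$.
\item For $q\in\Z$ we have $D_2(T^q\wedge X)\simeq T^{2q}\wedge D_2X$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:vanishing}, the space of endomorphisms of $\1\in\Mod_\HH(U)$ is the discrete ring of locally constant functions $U\to\F_2$. So (1) may be tested on each $U\to B\Sigma_n$, and \'etale locally on $U$, where $r$ becomes a fold map. For (2), smash $\1\to r_\sharp\1\to\1$ with $N_nX$ and apply $(-)_{h\Sigma_n}$; the middle term becomes $D_GX$. For (3), note that $(N_2T)_U$ is the Thom object of a rank $2$ bundle, hence equivalent to $T^2$. The space of automorphisms of $\1$ is contractible, so these equivalences assemble to $N_2T\simeq T^2$.
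\end{proof}

\begin{lemma}[cf.\ {\cite[Lemma 3.1]{splitting}}]\label{lem:D2}
Put $K=\bigvee_{i\ge1}(S^{2i-1,i}\vee S^{2i,i})$. For every integer $k\le1$ we have
\[ D_2(S^k)\simeq\Sigma^kK\vee\bigvee_{2k\le j\le k}S^j. \]
\end{lemma}
\begin{proof}
The stack $B\Sigma_2=B\mu_2$ is motivically equivalent to the complement of the zero section in $\mathcal O(-2)\to\PP^\infty$ \cite[\S4.2]{MV}. The Euler class of this bundle vanishes modulo $2$, so the Gysin sequence splits and $D_2(S^0)\simeq S^0\vee K$. The first summand is given by the base point $e:S\to B\Sigma_2$, which is also the universal double cover.

On the motive of a finite pointed set $A$, the functor $N_2$ gives the twist of the $\Sigma_2$-set $A\wedge A$ by the cover $e$. As $N_2$ preserves geometric realizations, the same holds for the simplicial set $S^1=\Delta^1/\partial\Delta^1$. Now $S^1\wedge S^1$ consists of the diagonal circle and two triangles, which are interchanged by $\Sigma_2$ and each bound that circle. Hence there is a cofiber sequence
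\begin{equation}\label{eq:N-cofiber}
\Sigma e_\sharp\1\to\Sigma\1\to N_2(S^1),
\end{equation}
whose first map is the suspended counit. Smashing with $N_2(S^k)$ and applying $\Sigma^{-1}(-)_{h\Sigma_2}$, we obtain a cofiber sequence
\begin{equation}\label{eq:D2-cofiber}
S^{2k}\xrightarrow{\iota}D_2(S^k)\to\Sigma^{-1}D_2(S^{k+1}),
\end{equation}
with $\iota$ induced by $e$. Taking $k=0$ gives $D_2(S^1)\simeq\Sigma K$.

The remaining cases follow by descending induction once we know that $\iota$ has a retraction for $k<0$. By adjunction, it suffices to find a map $N_2(S^k)\to S^{2k}$ over $B\Sigma_2$ which $e^*$ takes to an equivalence. By \eqref{eq:N-cofiber}, $N_2(S^1)$ is the fiber of $\Sigma^2e_\sharp\1\to\Sigma^2\1$. Since $\tr_e(1)=0$ by Lemma~\ref{lem:formal}(1), the transfer lifts to a map $u:S^2\to N_2(S^1)$. Up to suspension, $e^*u$ is the lift of the diagonal $\1\to\1\vee\1$ to the fiber of the fold map. This is an equivalence because $1=-1$. The dual of $u^{\wedge(-k)}$ is the required map.
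\end{proof}

Call an $\HH$-module \emph{good} if it is a retract of a wedge of spheres $S^{p,q}$ with $(p,q)\in\cone$. Good modules are closed under wedges, finite smash products and retracts. Call the sphere $S^{p,q}$ \emph{admissible} if
\[ 0\le3q<2p\quad\text{and}\quad p\le2q+1. \]

\begin{proposition}\label{prop:good}
If $X$ is an admissible sphere, then $D_nX$ is good for all $n\ge0$. In particular $\NSym(S^1)$ is good.
\end{proposition}
\begin{proof}
We first check that $D_2X$ is a wedge of admissible spheres. Write $X=S^{p,q}=T^q\wedge S^{p-2q}$. By Lemmas~\ref{lem:formal}(3) and~\ref{lem:D2}, $D_2X$ is a wedge of spheres $S^{a,b}$ of two kinds.
\begin{itemize}
\item $b=2q$ and $2p\le a\le p+2q$. Then $2a\ge4p>3b$.
\item $b=2q+i$ and $a=p+2q+2i-\delta$, with $i\ge1$ and $\delta\in\{0,1\}$. Then $2a-3b=2(p-q-\delta)+i>0$, since $p>q$.
\end{itemize}
In both cases $b\ge0$ and $a-2b\le p-2q\le1$, as needed.

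Now we use induction on $n$, for all admissible $X$ at once. The cases $n\le1$ are clear. Otherwise write $n=2m+\delta$ with $\delta\in\{0,1\}$. The index of $\Sigma_2\wr\Sigma_m$ in $\Sigma_n$ is $n!/(2^mm!)$, the product of the odd numbers up to $n$. By Lemma~\ref{lem:formal}(2) and \eqref{eq:wreath}, $D_nX$ is therefore a retract of
\[ D_m(D_2X)\wedge X^{\wedge\delta}. \]
By \eqref{eq:binomial} and compatibility with filtered colimits, $D_m(D_2X)$ is a wedge of finite smash products of modules $D_jY$, with $Y$ admissible and $j\le m<n$. These are good by induction. The last assertion follows from \eqref{eq:nsym}, since $S^1$ is admissible.
\end{proof}

\begin{remark}
The order of the wreath product matters. The module $D_2D_2(S^1)$ has the summand $S^{3,1}\wedge S^{5,2}=T^3\wedge S^2$, which is outside the range of Lemma~\ref{lem:D2}. The induction above never takes an extended power of such a product.
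\end{remark}

\section{Orientations and the splitting}\label{sec:orientations}
We return to $\SH(S)$ and its smash product.

\begin{definition}[{\cite[Definition 4.1]{splitting}}]\label{def:universal}
Over any base scheme, $\1\sslash2$ is the pushout in normed spectra of the two maps $\NSym(\1)\to\1$ adjoint to $0,2:\1\to\1$. Equivalently, it corepresents the functor sending a normed spectrum $A$ to the space of paths from $0$ to $2$ in $\Map(\1,A)$.
\end{definition}

\begin{lemma}[cf.\ {\cite[Lemma 4.3]{splitting}}]\label{lem:motive}
$\HH\wedge(\1\sslash2)$ is the free normed $\HH$-algebra on the module $\Sigma\HH$.
\end{lemma}
\begin{proof}
For a normed $\HH$-algebra $A$, maps of normed $\HH$-algebras $\HH\wedge(\1\sslash2)\to A$ are paths from $0$ to $2$ in $\Map(\1,A)$. A choice of one such path in $\Map(\1,\HH)$ identifies this space, naturally in $A$, with $\Omega\Map(\1,A)\simeq\Map_\HH(\Sigma\HH,A)$.
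\end{proof}

\subsection{Constructing an orientation}
Let $E$ be a normed spectrum with $2=0$ in $\pi_{0,0}E$. Apart from the underlying $\mathcal E_\infty$-ring structure, we use the norms of $E$ only in the following lemma.

\begin{lemma}\label{lem:transfer}
If $r:Z\to Y$ is finite \'etale of degree $2$ in $\Sm_S$, then $\tr_r(1)=0$ in $E^{0,0}(Y)$.
\end{lemma}
\begin{proof}
Norms and transfers make $E^{0,0}$ a Tambara functor \cite[Corollary 7.21]{norms}. The Weil restriction of $Z\amalg Z$ along $r$ is $Y\amalg Y\amalg Z$, so the distributive law gives
\[ 0=\mathrm N_r(0)=\mathrm N_r(1+1)=2+\tr_r(1)=\tr_r(1).\qedhere \]
\end{proof}

\begin{proposition}\label{prop:thom}
Let $L$ be a line bundle on a smooth $S$-scheme $X$ of finite type. The following hold in $\SH(X)$.
\begin{enumerate}
\item There is an equivalence of $E$-modules $E\wedge\Th(L)\simeq E\wedge T$.
\item The zero section $\1\to\Th(L^{\otimes2})$ becomes null after smashing with $E$.
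\end{enumerate}
\end{proposition}
\begin{proof}
For $h:V\to X$ smooth, separated and of finite type, put $\Gamma_c(V)=h_!\1\in\SH(X)$. We use localization, proper base change, and the purity equivalence $\Gamma_c(V)\simeq h_\sharp\Th(-\mathcal T_{V/X})$, where $\mathcal T$ is the tangent bundle \cite[\S2.4]{CD}. If $V$ is a line bundle, purity and homotopy invariance give $\Gamma_c(V)\simeq\Th(-V)$. Restriction to the zero section, $\Gamma_c(V)\to\Gamma_c(X)=\1$, is then the map $\1\to\Th(V)$ smashed with $\Th(-V)$.

Let $Z\subset L$ and $Y\subset L^{\otimes2}$ be the complements of the zero sections. The squaring map $\sigma:L\to L^{\otimes2}$ is finite. Since $2$ is invertible on $S$, it restricts to an \'etale double cover $r:Z\to Y$. The preimage of the zero section is a nilpotent thickening of the zero section. So pullback along $\sigma$ gives a map of localization sequences
\[
\begin{CD}
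\Gamma_c(Y) @>>> \Gamma_c(L^{\otimes2}) @>>> \1\\
@V{r^*}VV @V{\sigma^*}VV @|\\
\Gamma_c(Z) @>>> \Gamma_c(L) @>>> \1.
\end{CD}
\]
In particular the left square is a pushout.

As $Y$ is a $\Gm$-torsor over $X$, the bundle $\mathcal T_{Y/X}$ is trivial. Fix a trivialization, and give $\mathcal T_{Z/X}\cong r^*\mathcal T_{Y/X}$ the induced one. Purity now identifies $T\wedge r^*$ with the map $\Sigma^\infty_+Y\to\Sigma^\infty_+Z$ obtained by applying $(Y\to X)_\sharp$ to the transfer of $r$. Let
\[ \theta:T\wedge\Gamma_c(Z)\simeq\Sigma^\infty_+Z\to E \]
represent $1\in E^{0,0}(Z)$. Its restriction to $T\wedge\Gamma_c(Y)$ represents $\tr_r(1)$, which vanishes by Lemma~\ref{lem:transfer}. By the pushout property, $\theta$ extends to a map
\[ \bar\theta:T\wedge\Gamma_c(L)\to E\qquad\text{with}\qquad\bar\theta\circ(T\wedge\sigma^*)=0. \]

We claim that the $E$-linear extension $E\wedge T\wedge\Gamma_c(L)\to E$ of $\bar\theta$ is an equivalence. This is Zariski local on $X$, so we may assume that $Z\to X$ has a section $z$. Consider the composite
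\[ \1\xrightarrow{z}\Sigma^\infty_+Z\simeq T\wedge\Gamma_c(Z)\to T\wedge\Gamma_c(L)\simeq T\wedge\Th(-L)\wedge\Sigma^\infty_+L. \]
It is the smash product of two equivalences: the map $\1\simeq T\wedge\Th(-L)$ given by our trivialization of $z^*\mathcal T_{Z/X}=L$, and the map $z:\1\to\Sigma^\infty_+L$. Following this composite by $\bar\theta$ gives $\theta\circ z$, which is the unit of $E$. This proves the claim.

Since $\Gamma_c(L)\simeq\Th(-L)$, the claim gives (1). It also shows that $E\wedge\sigma^*$ is null. The map $\Gamma_c(L^{\otimes2})\to\1$ factors through $\sigma^*$, so (2) follows.
\end{proof}

\begin{corollary}\label{cor:oriented}
The ring spectrum $E$ admits an orientation, and its formal group law satisfies $[2](x)=0$.
\end{corollary}
\begin{proof}
The pointed motivic space $\PP^{n+1}$ is the Thom space of $\mathcal O(1)$ over $\PP^n$, compatibly with linear inclusions. An equivalence as in Proposition~\ref{prop:thom}(1) over $\PP^n$, together with its restriction to $\PP^{n-1}$, therefore identifies the restriction maps
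\[ \tilde E^{*+2,*+1}(\PP^{n+1})\to\tilde E^{*+2,*+1}(\PP^n)\quad\text{and}\quad E^{**}(\PP^n)\to E^{**}(\PP^{n-1}). \]
The second is surjective for $n=1$, so by induction both are surjective for all $n\ge1$. By the Milnor sequence, the canonical generator of $\tilde E^{2,1}(\PP^1)$ extends to $\PP^\infty$. This is an orientation.

The first Chern class of a line bundle is the pullback of its Thom class along the zero section. Hence $[2](c_1(L))=c_1(L^{\otimes2})=0$ by Proposition~\ref{prop:thom}(2). Applying this to $\mathcal O(\pm1)$ on $\PP^n$ for all $n$ gives $[2](x)=0$.
\end{proof}

\subsection{Application to the splitting}
Let $\LL$ be the Lazard ring, and put $J=\{2^k-1\mid k\ge0\}$. Let $\eta_R:\LL\to\LL[b_1,b_2,\dots]$ classify the conjugate of the universal formal group law by the series $x+\sum b_nx^{n+1}$. We recall three standard results.
\begin{enumerate}
\item[(a)] \emph{Lazard's theorem} \cite[Appendix A2]{ravenel}. Put $a_0=2$. We can write $\LL=\Z[a_1,a_2,\dots]$, with $a_n$ of degree $n$, so that the following hold. For $n\in J$, $a_n$ is congruent modulo $2$ to the coefficient of $x^{n+1}$ in $[2](x)$. For $n\notin J$, $\eta_R(a_n)$ is an odd multiple of $b_n$ plus an element of $\LL[b_1,\dots,b_{n-1}]$.
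\item[(b)] \emph{The homology of $\MGL$} \cite[\S6]{NSO}. The spectrum $\MGL$ is cellular. For an oriented ring spectrum $E$ we have $E_{**}\MGL=E_{**}[b_1,b_2,\dots]$ with $|b_n|=(2n,n)$. The map $\LL\to\MGL_{**}\to E_{**}\MGL$ is $\eta_R$ followed by the map $\LL\to E_{**}$ on coefficients.
\item[(c)] \emph{The Hopkins--Morel equivalence} \cite{hoyois}, \cite[Theorem 11.3]{spitzweck}. Over $\Z[1/2]$, the canonical map $\MGL/(a_1,a_2,\dots)\to\HH\Z$ is an equivalence after inverting the odd primes. Hence $\HH\simeq\MGL/(a_0,a_1,\dots)$, the smash product over $\MGL$ of the modules $\MGL/a_n$ for $n\ge0$.
\end{enumerate}

\begin{proposition}\label{prop:free}
Let $E\in\SH(S)$ be an $\mathcal E_\infty$-ring with an orientation for which $[2](x)=0$. Then $E\wedge\HH$ is a free $E$-module on $1$ and on classes of bidegrees $(p,q)$ with $p>0$. In particular $E$ is a retract of $E\wedge\HH$.
\end{proposition}
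\begin{proof}
Note that $2=0$ in $E$, as it is the linear coefficient of $[2](x)$. Put $R=E\wedge\MGL$ and $Q=R/(a_n\mid n\notin J)$. By (a) and (b), the $a_n$ with $n\notin J$ and the $b_n$ with $0<n\in J$ together are polynomial generators of $R_{**}$ over $E_{**}$. Therefore
\[ Q_{**}=E_{**}[b_1,b_3,b_7,\dots]. \]
Being a cellular $E$-module, $Q$ is free on the monomials in these classes.

The formal group law over $R_{**}$ coming from $\MGL$ is conjugate to the one coming from $E$, so its $2$-series vanishes too. For $n\in J$ we thus have $a_n=0$ in $R_{**}$, and $R/a_n\simeq R\vee\Sigma^{2n+1,n}R$ as $R$-modules under $R$. By (c),
\[ E\wedge\HH\simeq Q/(a_n\mid n\in J)\simeq\bigvee_{I\subset J\text{ finite}}\Sigma^{d(I)}Q,\qquad d(I)=\sum_{n\in I}(2n+1,n).\qedhere \]
\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be any scheme on which $2$ is invertible. Then $\1\sslash2\in\SH(S)$ is equivalent to a wedge of spectra $\Sigma^{p,q}\HH\Z/2$, with $0\le3q\le2p$.
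\end{theorem}
\begin{proof}
By Lemma~\ref{lem:basechange} we may assume that $S=\Spec(\Z[1/2])$. By Corollary~\ref{cor:oriented} and Proposition~\ref{prop:free}, $\1\sslash2$ is a retract of $\HH\wedge(\1\sslash2)$. By Lemma~\ref{lem:motive} and Proposition~\ref{prop:good}, the latter is a retract of a wedge of spectra $\Sigma^d\HH$ with $d\in\cone$. Now apply Lemma~\ref{lem:retract}.
\end{proof}

\appendix
\section{Changing the base}\label{app:basechange}
More general base change statements are proved in \cite{colimits} and \cite[Appendix B]{splitting}. The case we need has a direct proof.

\begin{lemma}\label{lem:basechange}
For any morphism of schemes $f:S'\to S$ we have $f^*(\1_S\sslash2)\simeq\1_{S'}\sslash2$ in $\SH(S')$.
\end{lemma}
\begin{proof}
Here $N_n$, $D_n$ and $\NSym$ are formed in $\SH$. Let $P=\GL_n/\Sigma_n$, the smooth affine scheme of \'etale algebra structures on $\mathcal O^n$. A finite \'etale algebra is Zariski locally free, so $P\to B\Sigma_n$ is a Zariski local epimorphism. Its \v Cech nerve is $P\times\GL_n^\bullet$. By Zariski descent,
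\[ D_nX\simeq\colim_{[k]\in\Delta^{\mathrm{op}}}\,(P\times\GL_n^k\to S)_\sharp(N_nX)_{P\times\GL_n^k}. \]
Norms and the functors $(-)_\sharp$ commute with base change. Hence the canonical map $f^*D_nX\to D_nf^*X$ is an equivalence.

The functor $f_*$ lifts to normed spectra: the norm map of $f_*A$ along a cover $p$ is induced by that of $A$ along $p\times_SS'$. Moreover the forgetful functors from normed spectra are monadic and preserve sifted colimits. For both facts see \cite[Proposition 7.6]{norms}. It follows that the lift of $f_*$ has a left adjoint $F$, with $F\,\NSym(X)\simeq\NSym(f^*X)$. The universal property in Definition~\ref{def:universal} gives $F(\1_S\sslash2)\simeq\1_{S'}\sslash2$.

The unit $A\to f_*FA$ yields a natural map of underlying spectra $f^*A\to FA$, and it remains to see that this is an equivalence. For $A=\NSym(X)$, the inclusions $D_nX\to A$ of \eqref{eq:nsym} are assembled from the norm maps of $A$. The unit respects these, so $f^*A\to FA$ is the wedge of the equivalences $f^*D_nX\to D_nf^*X$. In general $A$ is a geometric realization of free normed spectra, and both sides preserve geometric realizations.
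\end{proof}

\end{document}
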